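\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\iso}{\mathrm{iso}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\case}[1]{\noindent{\bf Case #1: }}

\title{Isolated Letters and Small Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can the smallest grammar of a string be, if the string has length $n$ and its non-overlapping LZ77 parse has $z$ phrases? The classical upper bound of Rytter~\cite{rytter} and Charikar et al.~\cite{charikar} is $O(z\log(n/z))$, which in terms of $z$ alone is $O(z^2)$. Bille et al.~\cite{bille26} recently showed that the first bound is attained by strings whose length is polynomial in $z$. For highly compressible strings the known lower bound is smaller by a factor of $\log\log n$, and in terms of $z$ alone it is $\Omega(z^2/\log z)$.

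In this paper we close this gap, and we do so by lowering the upper bound. We prove that a string with $z\le(\log n)^{O(1)}$ phrases has a grammar of size $O(z\log n/\log\log n)$, which is optimal for all $z\ge 2\log n$ in this range. It follows that the worst-case size of the smallest grammar of a string with $z$ phrases is $\Theta(z^2/\log z)$, and that eliminating substring extraction from a grammar of size $s$ results in size $\Theta(s^2/\log s)$ in the worst case. The proof relabels the string so that every substring has a unique largest letter. We then show that, on average, a letter is isolated from all larger letters at only a polynomially small fraction of the possible distance scales.
\end{abstract}

\section{Introduction}

\paragraph{Grammars and LZ77}
Two standard ways to compress a repetitive string $T$ are to parse it into phrases copied from earlier parts of $T$, as in LZ77~\cite{lz77,storer}, and to write down a context-free grammar that generates only $T$. Let $n$ be the length of $T$, let $z=z(T)$ be the number of phrases in its LZ77 parse, and let $g=g(T)$ be the size of its smallest grammar. Throughout the paper the source of a phrase has to end before the phrase begins, so that $n\le 2^{z-1}$.

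We always have $z\le g$~\cite{rytter,charikar}. Grammars, however, are much easier to compute with, and algorithms for LZ77-compressed strings commonly begin by converting their input into a grammar. The cost of this step is governed by the function
\[ G(z,n)=\max\{g(T) : |T|\le n,\ z(T)\le z\}. \]
If only the size of the compressed input is known, the relevant quantity is $G(z)=\max_n G(z,n)$.

\paragraph{Previous Results}

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Authors & Date & Range & Bound on $G(z,n)$ \\
\hline
Rytter~\cite{rytter}, Charikar et al.~\cite{charikar} & 2003, 2005 & all $z$ & $O(z\log(n/z))$\\
Charikar et al.~\cite{charikar} & 2005 & $z=\Theta(\log n)$ & $\Omega(z\log n/\log\log n)$\\
Bille et al.~\cite{bille26} & 2026 & $z=n^{\Theta(1)}$ & $\Omega(z\log n)$\\
\hline
This paper & & $z\le(\log n)^{O(1)}$ & $O(z\log n/\log\log n)$\\
\hline
\end{tabular}
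\caption{Bounds on the smallest grammar. The lower bounds refer to particular families of strings in the stated range.}
\label{tab:previous}
\end{table}

The known bounds are listed in Table~\ref{tab:previous}. The upper bound $O(z\log(n/z))$ was first obtained with balanced grammars~\cite{rytter,charikar}, and Je\.z~\cite{jez} later gave a simpler proof. The lower bound of Charikar et al.\ comes from addition chains. It was refined by Hucke et al.~\cite{hucke} and extended to run-length grammars by Bille et al.~\cite{bille18}. Whether the factor $\log n$ in the upper bound can be replaced by $\log n/\log\log n$ was a long-standing question (see e.g.\ Kosolobov and Shur~\cite{kosolobov}).

Two recent papers show that in general it cannot. Shibata and Fujie~\cite{shibata} prove that the lex-parse, whose size is $O(g)$~\cite{nop}, can be $\Omega(\log n)$ times larger than the LZ77 parse. Bille et al.~\cite{bille26} prove that the worst-case ratio of $g$ to $z$ is $\Theta(\log n)$, using strings with $z=O(k)$, $g=\Omega(k\log k)$ and length polynomial in $k$.

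These results determine the worst ratio as a function of $n$. They do not apply to highly compressible strings, which is the setting of the example of Charikar et al.\ and the one that determines $G(z)$. As far as we know, the best bounds on $G(z)$ have remained $\Omega(z^2/\log z)$ and $O(z^2)$. The same gap appears for \emph{composition systems}~\cite{gasieniec}, i.e.\ grammars in which a rule may extract a substring of another nonterminal. They can be converted into ordinary grammars with a quadratic increase in size, see Hagenah~\cite{hagenah} and the survey~\cite{lohrey}.

\paragraph{Our Results/Techniques}
We show that for highly compressible strings the classical upper bound is not tight. For every fixed $C$ we prove that
\[ G(z,n)=\Theta\Big(\frac{z\log n}{\log\log n}\Big)\qquad\text{whenever } 2\log n\le z\le(\log n)^C , \]
and consequently that
\[ G(z)=\Theta\Big(\frac{z^2}{\log z}\Big). \]
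The same function describes the conversion of composition systems into grammars. Our contribution is the upper bound (Theorem~\ref{thm:upper}), which holds over any alphabet. The lower bound is a counting version of the example of Charikar et al.\ and uses two letters.

The usual constructions spend a constant number of rules on every phrase at each of the $\log n$ distance scales. A natural way to save is to process $m$ scales at a time, using a table of size $2^{O(m)}$, as in Yao's method for evaluating powers~\cite{yao}. This works well when many phrases are cut out of one small grammar. In an LZ77 parse, however, each phrase can be cut out of material created by the previous ones. Every phrase boundary might then need its own table at every scale, and nothing would be gained.

We prove that this cannot happen. We mark each phrase boundary with a new letter, larger than all the earlier ones, and let the marks be copied along with the text. In the resulting string every substring has a unique largest letter, which serves as an anchor for it. Call the distance from an occurrence of a letter to the nearest larger letter its \emph{isolation}. We show that a letter needs a table only at scales close to the isolation of one of its occurrences. We then show that if $z$ is polynomial in $\log n$, the number of such pairs of a letter and a scale is only $z(\log n)^{1-\Omega(1)}$. This leaves room for tables with $m=\Theta(\log\log n)$.

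\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} introduces the relabelled string and a locally consistent way of cutting it. Section~\ref{sec:grammar} describes the grammar and bounds its size, assuming Theorem~\ref{thm:main}, which counts the pairs mentioned above. Section~\ref{sec:general} collects the general facts needed for this count, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, starting with a special case that is already sufficient for the bound on $G(z)$. In Section~\ref{sec:tight} we give the matching lower bounds and discuss what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

All logarithms are binary.

\subsection{Parses and Grammars}

\paragraph{Parses}
A \emph{parse} of $T$ is a factorization $T=Z_1\cdots Z_z$ in which each \emph{phrase} $Z_t$ is a single letter or a substring of $Z_1\cdots Z_{t-1}$. We call phrases of length one \emph{literal} and the others \emph{copied}. The least number of phrases is $z(T)$, and it is attained by the greedy LZ77 parse~\cite{storer}.

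\paragraph{Grammars}
We use straight-line programs, i.e.\ acyclic grammars with one rule $A\to a$ or $A\to BC$ for each nonterminal, and measure their size by the number of rules. Other common definitions change the size by a constant factor only.

Call a finite set of nonempty strings \emph{closed} if each of its members of length at least two is a concatenation of two members. Identifying nonterminals with the strings they generate, we see that $g(T)$ is the least size of a closed set containing $T$.

Suppose that a morphism $\varphi$ maps every letter to a letter or to the empty string. By induction on length, the nonempty images of the members of a closed set form a closed set. Hence $g(\varphi(W))\le g(W)$ whenever $\varphi(W)$ is nonempty.

\subsection{The Ranked String}

Fix a parse $T=Z_1\cdots Z_z$ of a string of length $n$, and let $k=2z+2$. We define a string
\[ W=s_0V_1s_1V_2s_2\cdots V_zs_z \]
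over the alphabet $\{1,\ldots,k\}$, and a morphism $\varphi$ with $\varphi(V_t)=Z_t$. Let $s_0=2z+2$ and $s_t=2t+1$ for $1\le t\le z$. These letters are erased by $\varphi$. The strings $V_t$ are defined from left to right.
\begin{itemize}
\item If $Z_t$ is literal, then $V_t$ is the single letter $2t$, and $\varphi(2t)=Z_t$.
\item If $Z_t$ is copied, then $V_t$ is a substring of $V_1s_1\cdots s_{t-2}V_{t-1}$ with $\varphi(V_t)=Z_t$, whose first and last letters are not erased.
\end{itemize}
We call $W$ the \emph{ranked string} of the parse, and the $V_t$ its phrases. The $z+1$ occurrences of $s_0,\ldots,s_z$ displayed in the definition are the \emph{separators}. Note that all letters of a copied phrase $V_t$ are at most $2t-2$, and so are smaller than both adjacent separators.

Erased and non-erased letters alternate, so $W=w_1\cdots w_N$ has length $N=2n+1$. Since $\varphi(W)=T$, it is enough to find a small grammar for $W$. Throughout, $\ell\ge2$ is an integer with $N\le2^\ell$.

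For a letter $v$ that occurs in $W$, let $f(v)$ be the position of its first occurrence. The positions $f(v)$ are exactly those of the separators and of the literal phrases. The next lemma is a sharpened form of the familiar fact that the leftmost occurrence of a substring cannot lie inside a copied phrase.

\begin{lemma}
\label{lem:anchor}
Let $X$ be a nonempty substring of $W$ and let $v$ be its largest letter. Then $v$ occurs in $X$ exactly once, and $X$ has an occurrence in $W$ in which this letter is at position $f(v)$.
\end{lemma}

\begin{proof}
Consider the leftmost occurrence of $X$. If it contains $s_0$, we are done, since $s_0$ is the largest letter of $W$ and occurs only once. Otherwise, since the occurrence is not inside a copied phrase, it contains a separator or a literal phrase. Let $u$ be the last of these. All letters of $W$ preceding this $u$, other than $s_0$, are smaller than $u$. If any letters of $X$ follow it, then $u$ is a separator and they belong to the copied phrase next to it, so they are smaller too. Thus $u=v$.
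\end{proof}

\paragraph{Peaks}
The two largest letters of $W$ are $w_1$ and $w_N$. So for $1<y<N$ there is a letter larger than $w_y$ on each side of position $y$. Let $\iso(y)$ be the distance from $y$ to the nearest such letter. We call the pair
\[ \big(w_y,\lfloor\log\iso(y)\rfloor\big) \]
a \emph{peak}, and denote the number of distinct peaks by $P$. Trivially $P\le k\ell$.

\begin{example}
For the parse $a\,|\,b\,|\,ab\,|\,bab$ we get, with separators in bold,
\[ W=\mathbf{10}\ \ 2\ \ \mathbf{3}\ \ 4\ \ \mathbf{5}\ \ 2\ 3\ 4\ \ \mathbf{7}\ \ 4\ 5\ 2\ 3\ 4\ \ \mathbf{9}. \]
The two occurrences of the letter $5$ have isolation $4$ and $2$, and give the peaks $(5,2)$ and $(5,1)$.
\end{example}

\subsection{Consistent Cuts}

A \emph{cut} is an integer $y\in\{1,\ldots,N-1\}$, thought of as the place between $w_y$ and $w_{y+1}$. We write $W(y,y']$ for $w_{y+1}\cdots w_{y'}$.

The following lemma is a version of locally consistent parsing (see~\cite{mehlhorn,birenzwige}), based on the deterministic coin tossing of Cole and Vishkin~\cite{cole}. Periodic substrings usually need separate treatment in such statements. By Lemma~\ref{lem:anchor} there are no squares in $W$, so the proof is short and we include it. Let
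\[ \chi=2\lceil\log(k+1)\rceil\qquad\text{and}\qquad \Lambda=4(\chi+1). \]

\begin{lemma}
\label{lem:cuts}
There are sets $B_0\supseteq B_1\supseteq\cdots$, where $B_0$ is the set of all cuts, such that for every $j$:
\begin{enumerate}
\item distinct elements of $B_j$ are at least $2^j$ apart, and consecutive elements of $B_j\cup\{0,N\}$ are at most $2^{j+2}$ apart;
\item if, for $\rho=\Lambda2^j$, the substrings $W(y-\rho,y+\rho]$ and $W(y'-\rho,y'+\rho]$ both exist and are equal, then $y\in B_j$ if and only if $y'\in B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for $B_0$. Let $B_j=\{y_1<\cdots<y_q\}$, put $y_0=0$ and $y_{q+1}=N$, and let $v_h$ be the largest letter of $W(y_h,y_{h+1}]$. Lemma~\ref{lem:anchor} gives $v_{h-1}\ne v_h$. Colour $y_h$ with the pair consisting of the index $p$ of the lowest bit in which $v_{h-1}$ and $v_h$ differ, and the value of bit $p$ in $v_h$. There are at most $\chi$ colours. Neighbouring elements of $B_j$ have different colours, since if $y_h$ and $y_{h+1}$ have the same index $p$, then $v_h$ and $v_{h+1}$ differ in bit $p$.

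Go through the colours in a fixed order. Put a cut of the current colour into $B_{j+1}$, unless it has a neighbour in $B_j$ that is at distance less than $2^{j+1}$ and has already been put there.

Elements of $B_j$ that are not neighbours are at least $2^{j+1}$ apart, hence so are all elements of $B_{j+1}$. Every rejected cut has an accepted neighbour at distance less than $2^{j+1}$. Therefore consecutive elements of $B_{j+1}\cup\{0,N\}$ have at most two rejected cuts between them, and are at most $2\cdot2^{j+1}+2^{j+2}=2^{j+3}$ apart.

Finally, the decision about $y_h$ depends only on the colours and relative positions of the cuts $y_{h'}$ with $|h'-h|\le\chi$. These are determined by the letters and the elements of $B_j$ within distance $(\chi+1)2^{j+2}=\Lambda2^j$ of $y_h$. By induction, they are determined by the letters within distance $\Lambda2^{j+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

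\section{The Grammar}
\label{sec:grammar}

In this section we construct a grammar for $W$ and bound its size in terms of $P$.

\paragraph{Description}
The construction has one parameter, an integer $m$ such that $K=2^m$ satisfies
\begin{equation}
\label{eqn:K}
K\ge2\Lambda+5 .
\end{equation}
Let $C_i=B_{mi}$. Thus consecutive cuts of $C_i$ are between $K^i$ and $4K^i$ apart, and membership in $C_i$ is determined by the $\Lambda K^i$ letters on each side.

Consider a phrase $V_t=W(\alpha,\beta]$. The \emph{depth} of a cut $y\in[\alpha,\beta]$ is $\min(y-\alpha,\beta-y)$. Every cut belongs to exactly one such interval $[\alpha,\beta]$. Let $h$ be the largest $i\ge1$ with $4K^{i+1}\le\beta-\alpha$, or $0$ if there is none. Put $a_0=\alpha$ and $b_0=\beta$, and for $1\le i\le h$ let
\[ a_i=\min\{y\in C_i : y\ge\alpha+K^{i+1}\},\qquad b_i=\max\{y\in C_i : y\le\beta-K^{i+1}\}. \]
Since $K>4$, we have $a_i<\alpha+2K^{i+1}$ and $b_i>\beta-2K^{i+1}$. Hence
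\[ a_0<a_1<\cdots<a_h<b_h<\cdots<b_1<b_0 . \]
These cuts divide the phrase into $2h+1$ \emph{segments}. For $i<h$ the segments $W(a_i,a_{i+1}]$ and $W(b_{i+1},b_i]$ have \emph{tier} $i$, and the middle segment $W(a_h,b_h]$ has tier $h$. The cuts of a segment are understood to include its two ends. It is immediate from the definitions that a segment of tier $i$ has the following properties:
\begin{itemize}
\item[(S1)] both its ends are in $C_i$;
\item[(S2)] its length is less than $4K^{i+2}$, and all its cuts have depth less than $2K^{i+2}$;
\item[(S3)] if $i\ge1$, then all its cuts have depth at least $K^{i+1}$.
\end{itemize}

The segments of all phrases, together with the separators, partition $W$ into a sequence of \emph{items}. Since $h\le\ell/m$, their number is
\[ Q=O\big(z(1+\ell/m)\big). \]
Let $\cD_i$ be the set of all strings $W(y,y']$, where $y<y'$ are cuts in $C_i$ that belong to one segment of tier $i$. We stress that $\cD_i$ is a set of strings, and not of occurrences. The sets $\cD_i$ play the role of the tables.

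The grammar consists of the letters of $W$, the members of all $\cD_i$, the strings spelled by the nodes of a balanced binary tree whose leaves are the items, and some auxiliary strings needed to make this set closed.

\paragraph{Analysis}
We first count the auxiliary strings, and then the tables.

\begin{lemma}
\label{lem:closed}
$g(W)=O\big(Q+\log Q\cdot\sum_i|\cD_i|\big)$.
\end{lemma}

\begin{proof}
Let $\cG$ consist of the letters of $W$, the members of all $\cD_i$ and the strings of the tree nodes. The root spells $W$, and an internal node spells the concatenation of its two children. A leaf is a letter or, by (S1), a member of some $\cD_i$. So it remains to split each $X\in\bigcup_i\cD_i$ with $|X|\ge2$, adding $O(\log Q)$ strings to $\cG$.

Let $i$ be the smallest index with $X\in\cD_i$, and fix an occurrence of $X$ that witnesses this.

\smallskip
\case{1} Some cut of $C_i$ lies strictly inside this occurrence. Then $X$ is a concatenation of two members of $\cD_i$.

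\smallskip
\case{2} There is no such cut. Then $i\ge1$ and $|X|\le4K^i$. Extend the occurrence by $\Lambda K^i$ letters on each side, which is possible by (S3), and call the resulting string $Y$. By~\eqref{eqn:K} we have $|Y|<K^{i+1}$. The leftmost occurrence of $Y$ does not lie inside a phrase, so it contains a separator. Let $W(y,y']$ be the copy of $X$ in the middle of this occurrence. Lemma~\ref{lem:cuts} shows that $y,y'\in C_i$.

All cuts in $[y,y']$ have depth at most $|Y|<K^{i+1}$. By (S3), every segment that shares a letter with $W(y,y']$ has tier less than $i$. If $W(y,y']$ were contained in a single segment, of tier $i'<i$, then $C_i\subseteq C_{i'}$ would give $X\in\cD_{i'}$, contrary to the choice of $i$. Hence it meets at least two items.

It therefore consists of a suffix of a segment, a range of whole items and a prefix of a segment, where some of these parts may be absent. The suffix and the prefix belong to tables of tiers less than $i$, by (S1) and because the sets $C_i$ are nested. The range is a concatenation of $O(\log Q)$ tree nodes. Thus $X$ is spelled by an internal tree node, or it is a concatenation of at least two and at most $O(\log Q)$ members of $\cG$. In the latter case we add the partial products of this concatenation.
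\end{proof}

\begin{lemma}
\label{lem:tables}
$\sum_i|\cD_i|=O\big(K^4(z+P\log k)\big)$.
\end{lemma}

\begin{proof}
Each phrase has at most two segments of tier $0$, so (S2) gives $|\cD_0|=O(zK^4)$.

Now consider a segment of tier $i\ge1$, and let $r=K^{i+1}$. Extend the segment by $\Lambda K^i\le r/2$ letters on each side, and call this occurrence $X$. By (S3), it lies inside a copied phrase, at distance at least $r/2$ from both its ends.

Start at the position $y$ of the largest letter of $X$. As long as $\iso(y)<r/(2k)$, move $y$ to a nearest position that holds a larger letter. The letter grows with each move, so there are fewer than $k$ moves and their total length is less than $r/2$. In particular, we never leave the phrase. Let $y$ be the final position and let $v=w_y$.

Both separators adjacent to the phrase are larger than $v$, and $y$ is within distance $r$ of the segment. Together with (S2) this gives
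\[ \frac{K^{i+1}}{2k}\le\iso(y)\le2K^{i+2}+r+1\le3K^{i+2}. \]
So there is a peak $(v,j)$ with
\begin{equation}
\label{eqn:range}
\frac{K^{i+1}}{4k}<2^j\le3K^{i+2}.
\end{equation}

Each move passes only over smaller letters. Hence $v$ is the largest letter in the shortest interval that contains $X$ and $y$, and this interval has length at most $4K^{i+2}+2r\le5K^{i+2}$. By Lemma~\ref{lem:anchor}, $X$ has an occurrence within distance $5K^{i+2}$ of $f(v)$. Because of the margins that we added, Lemma~\ref{lem:cuts} shows that the cuts of $C_i$ in our segment correspond to cuts of $C_i$ in that occurrence.

We have shown that every member of $\cD_i$ has the form $W(x,x']$, where $x,x'\in C_i$ are within distance $5K^{i+2}$ of $f(v)$ for some peak $(v,j)$ satisfying~\eqref{eqn:range}. For given $v$ and $i$ there are $O(K^2)$ such cuts, and so $O(K^4)$ such strings. For a given peak, \eqref{eqn:range} holds for $O(\log k)$ values of $i$. The claim follows by summing over $i$.
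\end{proof}

Joining the two lemmas, we obtain
\begin{equation}
\label{eqn:size}
g(T)=O\Big(z+\frac{z\ell}{m}+K^4\log(z\ell)\,\big(z+P\log k\big)\Big).
\end{equation}
With the trivial estimate $P\le k\ell$ this bound is useless. Everything thus depends on the following theorem, which is proved in Sections~\ref{sec:general} and~\ref{sec:proof}.

\begin{theorem}[Main Theorem]
\label{thm:main}
If $D$ is a positive integer and $k\le\ell^{D/2}$, then
\[ P\le2\cdot3^{D+1}\,k\,\ell^{\,1-2^{-D}} . \]
\end{theorem}

We first derive its consequences.

\begin{theorem}
\label{thm:upper}
Let $C$ and $L$ be positive integers with $4^C\le\sqrt{\log L}$. If $|T|\le2^L$ and $z=z(T)\le L^C$, then
\[ g(T)=O\Big(4^C\,\frac{zL}{\log L}\Big), \]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
We may assume that $L$ exceeds any given absolute constant, as otherwise $|T|$ is bounded. Take a parse with $z$ phrases, and let
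\[ \ell=L+2,\qquad D=2C+4,\qquad\delta=2^{-D},\qquad m=\Big\lfloor\frac{\delta\log\ell}{5}\Big\rfloor . \]
Then $N\le2^\ell$ and $k\le4L^C\le\ell^{D/2}$, so Theorem~\ref{thm:main} applies.

Since $\delta\ge1/(16\sqrt{\log L})$, we have $\ell^{\delta/5}\ge2^{\sqrt{\log L}/80}$, and this exceeds any fixed power of $\log L$ once $L$ is large. On the other hand, $\Lambda$, $\log k$, $\log(z\ell)$ and $3^D$ are all bounded by fixed powers of $\log L$. In particular $K\ge\frac12\ell^{\delta/5}$ satisfies~\eqref{eqn:K}, and $m\ge\frac{1}{10}\delta\log\ell$.

The first two terms of~\eqref{eqn:size} are therefore $O(4^CzL/\log L)$. The last one is at most
\[ \ell^{4\delta/5}\cdot z\,\ell^{1-\delta}\cdot(\log L)^{O(1)}=z\,\ell^{1-\delta/5}(\log L)^{O(1)}=O\Big(\frac{zL}{\log L}\Big). \qedhere \]
\end{proof}

\begin{corollary}
\label{cor:upper}
For every fixed $C$ and all $z\le(\log n)^C$ we have $G(z,n)=O(z\log n/\log\log n)$. Moreover, $G(z)=O(z^2/\log z)$.
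\end{corollary}

\begin{proof}
For the first claim take $L=\lceil\log n\rceil$. For the second, recall that a string with at most $z$ phrases has length less than $2^z$, and take $L=z$ and $C=1$. In both cases the condition $4^C\le\sqrt{\log L}$ fails only for strings of bounded length.
\end{proof}

A composition system of size $s$ is a sequence of $s$ rules of the form $A\to a$, $A\to BC$ or $A\to B[i..j]$, where $B$ and $C$ are defined earlier and $B[i..j]$ denotes a nonempty substring of the string generated by $B$. The system generates the string of its last rule.

\begin{corollary}
\label{cor:composition}
A string generated by a composition system of size $s$ has a grammar of size $O(s^2/\log s)$.
\end{corollary}

\begin{proof}
Concatenate the strings of all $s$ rules, in order. The result $U$ has a parse with at most $2s$ phrases, so it belongs to a closed set of size $O(s^2/\log s)$. Our string is a suffix of $U$. A nonempty suffix of a member $X=YZ$ of the set is either a suffix of $Z$, or a nonempty suffix of $Y$ followed by $Z$. Recursing in this way, we visit each member at most once and add at most one string for it.
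\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The General Bounds}
\label{sec:general}

A peak can be produced by any of the exponentially many positions of $W$. In this section we show that all peaks are visible from the at most $k$ first occurrences, and that what is seen from one letter is reflected in what is seen from smaller letters.

Let $u$ be a letter of $W$ and let $\varepsilon\in\{-1,1\}$. The \emph{ray} $(u,\varepsilon)$ is the sequence of letters at positions $f(u)+\varepsilon,\ f(u)+2\varepsilon,\ldots$, continued for as long as these positions exist and hold letters smaller than $u$. A \emph{record} of the ray is a pair $(v,d)$ such that the $d$-th letter of the ray is $v$ and is larger than all the letters before it. We list the records as
\[ (v_1,d_1),\ldots,(v_s,d_s),\qquad v_1<\cdots<v_s<u,\qquad d_1<\cdots<d_s, \]
and let $d_{s+1}$ be the length of the ray plus one. We call $d_{i+1}$ the \emph{reach} of the record $(v_i,d_i)$. For a positive integer $M$, this record is \emph{$M$-firm} if
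\[ 1-\frac{d_i}{d_{i+1}}\ge2^{-M}. \]
In other words, a firm record is not beaten almost at once.

\begin{lemma}
\label{lem:transfer}
Let $1\le a<b$. Suppose that the positions $y+\varepsilon d$ for $1\le d<b$ exist and hold letters smaller than $w_y$, and that the largest of these letters is $v=w_{y+\varepsilon a}$. Then $(v,a)$ is a record of the ray $(w_y,\varepsilon)$, and its reach is at least $b$.
\end{lemma}

\begin{proof}
These letters together with $w_y$ form a substring whose largest letter is $w_y$. By Lemma~\ref{lem:anchor}, they are the first $b-1$ letters of the ray. By the same lemma, $v$ occurs among them only once.
\end{proof}

\begin{lemma}
\label{lem:peak-record}
For every peak $(v,j)$, some ray has a $1$-firm record $(v,a)$ with $\lfloor\log a\rfloor=j$.
\end{lemma}

\begin{proof}
Take an occurrence of $v$ that produces the peak. Let the nearest larger letters on its two sides be at distances $a\le a'$, so that $\lfloor\log a\rfloor=j$. Apply Lemma~\ref{lem:transfer} at the one at distance $a$, in the direction of $v$, with $b=a+a'$. We get a record $(v,a)$ with reach at least $2a$.
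\end{proof}

The next lemma is the key to the proof. It says that a record of $u$ is also seen, from the opposite side, by the record that follows it.

\begin{lemma}
\label{lem:reflection}
Let $(v_i,d_i)$ and $(v_{i+1},d_{i+1})$ be consecutive records of a ray $(u,\varepsilon)$. Then $(v_i,d_{i+1}-d_i)$ is a record of the ray $(v_{i+1},-\varepsilon)$, and its reach is at least $d_{i+1}$.
\end{lemma}

\begin{proof}
The first $d_{i+1}-1$ letters of the ray $(u,\varepsilon)$ are smaller than $v_{i+1}$, and $v_i$ is the largest of them. Apply Lemma~\ref{lem:transfer} at position $f(u)+\varepsilon d_{i+1}$, in direction $-\varepsilon$, with $a=d_{i+1}-d_i$ and $b=d_{i+1}$.
\end{proof}

For an interval of integers $J\subseteq\{1,\ldots,k\}$, let $F(J,M)$ be the set of all pairs $(v,\lfloor\log d\rfloor)$ such that $v\in J$ and $(v,d)$ is an $M$-firm record of a ray of some letter $u\in J$. Lemma~\ref{lem:peak-record} gives
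\begin{equation}
\label{eqn:P}
P\le|F(\{1,\ldots,k\},1)| .
\end{equation}

\begin{lemma}
\label{lem:split}
Let $J$ be partitioned into a family $\mathcal{I}$ of at most $R$ intervals, and let $M\le M'$ be positive integers. Then
\[ |F(J,M)|\le3M'\sum_{I\in\mathcal{I}}|F(I,M')|+2|J|\Big(R+\frac{\ell}{M'}\Big). \]
\end{lemma}

\begin{proof}
The letters of $J$ have at most $2|J|$ rays. Consider an $M$-firm record $(v_i,d_i)$ of one of them, with $v_i\in I$ for some $I\in\mathcal{I}$. There are three possibilities.

\smallskip
\case{1} It is the last record of this ray whose letter is in $I$. A ray has at most $R$ records of this kind.

\smallskip
\case{2} We have $v_{i+1}\in I$ and $d_{i+1}>2^{M'}d_i$. The distances increase along the ray and lie between $1$ and $2^\ell$, so a ray has at most $\ell/M'$ records of this kind.

\smallskip
\case{3} We have $v_{i+1}\in I$ and $d_{i+1}\le2^{M'}d_i$. Let $e=d_{i+1}-d_i$. By Lemma~\ref{lem:reflection}, $(v_i,e)$ is a record of a ray of $v_{i+1}$ with reach at least $d_{i+1}$. This record is $M'$-firm, because
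\[ 1-\frac{e}{d_{i+1}}=\frac{d_i}{d_{i+1}}\ge2^{-M'}. \]
Hence $(v_i,\lfloor\log e\rfloor)\in F(I,M')$. Since the record $(v_i,d_i)$ is $M$-firm, we also have
\[ 2^{-M}d_i\le2^{-M}d_{i+1}\le e\le d_{i+1}\le2^{M'}d_i . \]
So, given $\lfloor\log e\rfloor$, there are at most $M+M'+1\le3M'$ possible values of $\lfloor\log d_i\rfloor$.

\smallskip
Cases 1 and 2 together account for the second term of the bound, and Case 3 for the first.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Proof of the Main Theorem}
\label{sec:proof}

Throughout this section $R=\lceil\sqrt{\ell}\,\rceil$.

\subsection{A Special Case}

A single application of Lemma~\ref{lem:split} already gives a polynomial saving when $k\le\ell$. This suffices for the bound on $G(z)$, since we can always take $\ell=k$.

\begin{lemma}
If $k\le\ell$, then $P=O(k\ell^{3/4})$.
\end{lemma}

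\begin{proof}
Partition $\{1,\ldots,k\}$ into at most $R$ intervals of size at most $R$, and let $M'=\lceil\ell^{1/4}\rceil$. The records of a ray have distinct letters, so $|F(I,M')|\le2|I|R$ for each of these intervals. By~\eqref{eqn:P} and Lemma~\ref{lem:split},
\[ P\le3M'\cdot2kR+2k\Big(R+\frac{\ell}{M'}\Big)=O(k\ell^{3/4}). \qedhere \]
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

In general we apply Lemma~\ref{lem:split} at $D$ levels. Each application multiplies the contribution of the smaller intervals by $3M'$. To compensate for this, we square $M'$ at every level.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Let $\mu=\lfloor\ell^{2^{-D}}\rfloor$. Put $M_0=1$ and $M_d=\mu^{2^{d-1}}$ for $1\le d\le D$. These are nondecreasing positive integers, $M_D\le\sqrt\ell$, and
\[ M_1M_2\cdots M_d=\frac{M_{d+1}}{\mu}\qquad\text{for }0\le d<D . \]
For $0\le d\le D$, let $x_d$ be the maximum of $|F(J,M_d)|/|J|$ over all nonempty intervals $J\subseteq\{1,\ldots,k\}$ with $|J|\le R^{D-d}$. Since $k\le R^D$, inequality~\eqref{eqn:P} gives $P\le kx_0$. We also have $x_D=0$, because all letters in a ray of $u$ are smaller than $u$.

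An interval of size at most $R^{D-d}$ can be partitioned into at most $R$ intervals of size at most $R^{D-d-1}$. Lemma~\ref{lem:split} therefore yields
\[ x_d\le3M_{d+1}x_{d+1}+2R+\frac{2\ell}{M_{d+1}}\qquad\text{for }0\le d<D . \]
Unfolding this recurrence, and using $RM_D\le2\ell$, we get
\[ x_0\le\sum_{d=0}^{D-1}3^d\,\frac{M_{d+1}}{\mu}\Big(2R+\frac{2\ell}{M_{d+1}}\Big)
\le\frac{RM_D+\ell}{\mu}\sum_{d=0}^{D-1}2\cdot3^d\le\frac{3^{D+1}\ell}{\mu}. \]
The theorem follows, since $\mu\ge\frac12\ell^{2^{-D}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tight Examples}
\label{sec:tight}

\subsection{Tightness of Corollaries~\ref{cor:upper} and~\ref{cor:composition}}

The following strings are essentially those of Charikar et al.~\cite{charikar}. We use counting in place of addition chains, which covers the whole range of $z$ at once.

\begin{example}
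\label{ex:tight}
Fix $C$, let $n$ be large and let $2\log n\le z\le(\log n)^C$. Put $t=\lfloor z/5\rfloor$ and $q=\lfloor n/(t+1)\rfloor-1$, and consider the $q^t$ strings
\[ a^q\,b\,a^{e_1}\,b\,a^{e_2}\cdots b\,a^{e_t},\qquad 1\le e_1,\ldots,e_t\le q . \]
Each has length at most $n$. Parsing the prefix $a^q$ by doubling, we get a parse with at most $\lceil\log q\rceil+1+2t\le z$ phrases.

At most $(g^2+2)^g$ binary strings have a grammar with at most $g$ rules. So the largest value $g$ of $g(T)$ among our strings satisfies
\[ g\log(g^2+2)\ge t\log q=\Omega(z\log n). \]
Either $g\ge z\log n$, or $\log(g^2+2)=O(\log\log n)$. In both cases $g=\Omega(z\log n/\log\log n)$.
\end{example}

\begin{theorem}
The following bounds hold, and the lower bounds are attained over a binary alphabet.
\begin{enumerate}
\item For fixed $C$ and $2\log n\le z\le(\log n)^C$, we have $G(z,n)=\Theta(z\log n/\log\log n)$.
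\item $G(z)=\Theta(z^2/\log z)$.
\item The maximum of $g(T)$ over all strings $T$ generated by composition systems of size at most $s$ is $\Theta(s^2/\log s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Corollaries~\ref{cor:upper} and~\ref{cor:composition}. The first lower bound is Example~\ref{ex:tight}, and the second is its special case $n=2^{\lfloor z/2\rfloor}$. For the third, note that a parse with $z$ phrases gives a composition system of size at most $2z$, with one rule for each phrase and one for each prefix $Z_1\cdots Z_t$.
\end{proof}

\subsection{Limits of the Method}

Some restriction on $z$ is necessary in Theorem~\ref{thm:upper}, because the strings of Bille et al.~\cite{bille26} have $g=\Omega(z\log n)$. Letting $C$ grow, our theorem still improves on the classical bound by a factor of $\Omega(\sqrt{\log\log n})$ for $z$ up to $(\log n)^{C}$ with $C=\lfloor\frac14\log\log\log n\rfloor$. We do not determine $G(z,n)$ when $z$ is superpolynomial in $\log n$ and subpolynomial in $n$. In particular, we do not know whether the factor $4^C$ reflects the truth.

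It is also essential that phrases do not overlap their sources.

\begin{example}
If overlaps are allowed, the string $a_1^qa_2^q\cdots a_t^q$ over $t$ distinct letters can be parsed into $2t$ phrases. Without overlaps, each phrase at most doubles the number of occurrences of its letter, so $g\ge z\ge t\log q$. Hence the bound of Gawrychowski~\cite{gawrychowski} for parses with overlaps, which has the same form as the classical one, cannot be improved in the way described here.
\end{example}

Finally, we have only been concerned with the size of the grammar. The construction is stated in terms of the uncompressed string $W$, and we make no claim about the time needed to carry it out on a compressed input.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{bille18}
P.~Bille, T.~Gagie, I.~L. G{\o}rtz, and N.~Prezza.
A separation between RLSLPs and LZ77.
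\emph{J. Discrete Algorithms}, 50:36--39, 2018.

\bibitem{bille26}
P.~Bille, I.~L. G{\o}rtz, R.~Jessen, J.~Li, S.~R. Tarnow, and R.~Zhou.
Logarithmic separation between LZ77 and LZ-End and grammar compression.
arXiv:2610.32818, 2026.

\bibitem{birenzwige}
O.~Birenzwige, S.~Golan, and E.~Porat.
Locally consistent parsing for text indexing in small space.
In \emph{Proc. SODA}, 2020.

\bibitem{charikar}
M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and A.~Shelat.
The smallest grammar problem.
\emph{IEEE Trans. Inform. Theory}, 51(7):2554--2576, 2005.

\bibitem{cole}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem{gasieniec}
L.~G\k{a}sieniec, M.~Karpinski, W.~Plandowski, and W.~Rytter.
Efficient algorithms for Lempel--Ziv encoding.
In \emph{Proc. SWAT}, 1996.

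\bibitem{gawrychowski}
P.~Gawrychowski.
Pattern matching in Lempel--Ziv compressed strings: fast, simple, and deterministic.
In \emph{Proc. ESA}, 2011.

\bibitem{hagenah}
C.~Hagenah.
\emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}.
PhD thesis, University of Stuttgart, 2000.

\bibitem{hucke}
D.~Hucke, M.~Lohrey, and C.~P. Reh.
The smallest grammar problem revisited.
In \emph{Proc. SPIRE}, 2016.

\bibitem{jez}
A.~Je\.z.
A really simple approximation of smallest grammar.
\emph{Theoret. Comput. Sci.}, 616:141--150, 2016.

\bibitem{kosolobov}
D.~Kosolobov and A.~M. Shur.
Comparison of LZ77-type parsings.
\emph{Inform. Process. Lett.}, 141:25--29, 2019.

\bibitem{lohrey}
M.~Lohrey.
Algorithmics on SLP-compressed strings: a survey.
\emph{Groups Complexity Cryptology}, 4(2):241--299, 2012.

\bibitem{mehlhorn}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig.
Maintaining dynamic sequences under equality tests in polylogarithmic time.
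\emph{Algorithmica}, 17(2):183--198, 1997.

\bibitem{nop}
G.~Navarro, C.~Ochoa, and N.~Prezza.
On the approximation ratio of ordered parsings.
\emph{IEEE Trans. Inform. Theory}, 67(2):1008--1026, 2021.

\bibitem{rytter}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based compression.
\emph{Theoret. Comput. Sci.}, 302:211--222, 2003.

\bibitem{shibata}
H.~Shibata and Y.~Fujie.
Sensitivity and size relationships of the Lempel--Ziv factorization.
arXiv:2608.03351, 2026.

\bibitem{storer}
J.~A. Storer and T.~G. Szymanski.
Data compression via textual substitution.
\emph{J. ACM}, 29(4):928--951, 1982.

\bibitem{yao}
A.~C. Yao.
On the evaluation of powers.
\emph{SIAM J. Comput.}, 5(1):100--103, 1976.

\bibitem{lz77}
J.~Ziv and A.~Lempel.
A universal algorithm for sequential data compression.
\emph{IEEE Trans. Inform. Theory}, 23(3):337--343, 1977.

\end{thebibliography}

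\end{document}
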